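\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{framed,tcolorbox,enumitem}
\usepackage[colorlinks=true,linkcolor=RoyalBlue,citecolor=OliveGreen]{hyperref}
\definecolor{shadecolor}{HTML}{E0E0E0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtcolorbox{algorithm}[1]{adjusted title={#1},fonttitle=\bfseries,beforeafter skip=12pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{The Optimal Deterministic Competitive Ratio\\ for Mixture-of-Experts Serving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Mixture-of-Experts (MoE) Serving, an algorithm distributes GPUs among experts as their workloads change. It pays for the latency of the slowest expert and for every GPU it reassigns. Huang, Lou, and Xiao gave an $O(\sqrt{\log k})$-competitive algorithm, where $k$ is the number of spare GPUs. Later work obtained a randomized ratio of $48$ and an unspecified deterministic constant. We show that the optimal deterministic competitive ratio is exactly $\frac73$: a polynomial-time algorithm attains it on all instances, and there is a lower bound of $\frac73-\frac{2}{k+2}$. For randomized algorithms against an oblivious adversary, we prove a lower bound of $2$. Offline, we give a $2$-approximation and show that no smaller constant is achievable in polynomial time under the Almost-Exponential Time Hypothesis.
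\end{abstract}

\section{Introduction}

A Mixture-of-Experts (MoE) language model consists of many expert networks, of which only a few process any given token~\cite{Shazeer}. Some experts receive far more tokens than others, and which ones are busy changes with the traffic. Deployed systems respond by placing extra copies of the busy experts on spare GPUs and revising the placement from time to time~\cite{DeepSeek}. Each revision copies model weights, so the system has to judge when a change in traffic is worth following.

\subsection{MoE Serving Problem}

Huang, Lou, and Xiao~\cite{HLX} formalized this decision as follows. There are $m$ experts and $n=m+k$ GPUs, and each expert must have at least one GPU at all times. In each step, the algorithm sees the experts' workloads and then chooses an assignment. Its \emph{latency cost} is the largest workload per GPU of any expert. Its \emph{reconfiguration cost} is the $\ell_1$ distance from the previous assignment.

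Their main theorem gives a randomized $O(\sqrt{\log k})$-competitive algorithm and an offline $O(1)$-approximation. Constant competitive ratios followed soon after. Vergeres~\cite{Vergeres} obtained a randomized ratio of $48$. D'Ambrosio~\cite{DAmbrosio} obtained a deterministic ratio of $10C_{\mathrm{PB}}$, where $C_{\mathrm{PB}}$ is an absolute constant from positive body chasing~\cite{BBLS}. That paper makes no polynomial-time claim and leaves the best constant open. We know of no earlier lower bound above $1$; the $\Omega(\sqrt{\log k})$ barrier in~\cite{HLX} concerns an online dual problem.

\subsection{Algorithms and Barriers}

We determine the best constant for deterministic algorithms.

\begin{snugshade}
\noindent{\bfseries Online MoE Serving Results}
\begin{itemize}[topsep=4pt,itemsep=2pt]
\item A deterministic polynomial-time algorithm is $\frac73$-competitive for all $m$ and $k$.
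\item If $m>k$, no deterministic algorithm has a ratio below $\frac73-\frac2{k+2}$.
\item No randomized algorithm achieves a constant ratio below $2$ for all $m$ and $k$.
\end{itemize}
\end{snugshade}

The algorithm works directly with integral assignments. Each expert runs a small controller that keeps a credit for each GPU. The current bottleneck expert earns credit and buys a GPU when a credit is full. When this exceeds the budget, all experts are charged rent until one of them gives up a GPU. Credits and rent are borrowed from Young's Landlord algorithm for caching~\cite{Young}, and waiting before a purchase is the ski-rental rule~\cite{KMRS}.

Our contribution is the choice of rates and a potential function that certifies them. In the analysis, the offline optimum pays the same rent per GPU as the algorithm. The rent then cancels when we sum over the experts, so it suffices to analyze one expert at a time. This argument constructs no dual solution, and it extends to expert-dependent reconfiguration costs and to any monotone norm of the latencies (Remark~\ref{rem:general}).

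The lower bound keeps requesting an expert to which the algorithm has given only one GPU. If the algorithm reacts quickly, it loses to a static assignment. If it reacts slowly, it loses to an assignment in which one GPU follows the requests. The bound also applies to randomized algorithms against adaptive adversaries. We do not determine the optimal randomized ratio against an oblivious adversary; our results place it in $[2,\frac73]$.

\begin{snugshade}
\noindent{\bfseries Offline MoE Serving Results}
\begin{itemize}[topsep=4pt,itemsep=2pt]
\item Dynamic MoE Serving has a polynomial-time $2$-approximation.
\item Under the Almost-Exponential Time Hypothesis, neither the dynamic nor the static problem has a polynomial-time $(2-\varepsilon)$-approximation for any constant $\varepsilon>0$.
\end{itemize}
\end{snugshade}

The efficient rounding in~\cite{HLX} loses a factor $3$ in the dynamic problem. That paper also obtains the factor $2$ by an inefficient rounding, and efficiently in the static case. Its hardness of approximation result excludes only an FPTAS. Like its reduction, ours starts from Densest $k$-Subgraph, but we use edges as experts and amplify the gap by hashing.

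\subsection{Further Related Work}

\paragraph{Caching with Resource Augmentation.}
Paging has a constant competitive ratio when the algorithm's cache is a constant factor larger than the optimum's~\cite{ST}, and Landlord extends this to files with sizes and costs~\cite{Young}. MoE Serving has a similar slack built in, since halving an expert's GPUs only doubles its latency. D'Ambrosio~\cite{DAmbrosio} uses this slack to remove the resource augmentation needed in~\cite{BBLS}.

\paragraph{Allocation with Switching Costs.}
Allocating servers among locations with convex service costs has been studied in connection with the $k$-server problem~\cite{BBN,BC}. Our single-expert problem resembles data-center right-sizing~\cite{LWAT,AQ}. The difference is that we need ratio $1$ on the rent while allowing ratio $\frac73$ on the other costs.

\section{Preliminaries}

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$ and $a_+=\max\{a,0\}$. A \emph{configuration} is a vector $c\in\Z_{>0}^m$ with $\sum_i c_i=n$, and $k=n-m\ge1$. Any two configurations satisfy
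\[
\|c-c'\|_1=2\sum_{i\in[m]}(c_i-c'_i)_+\le 2k~.
\]

\paragraph{Dynamic and Static Models.}
An instance of \emph{Dynamic MoE Serving} consists of an initial configuration $c_0$ and workloads $r_1,\dots,r_T\in\R_{\ge0}^m$. A schedule of configurations $c_1,\dots,c_T$ costs
\[
\sum_{t\in[T]}\Big(f_t(c_t)+\|c_t-c_{t-1}\|_1\Big)~,\qquad\text{where}\quad f_t(c)=\max_{i\in[m]}\frac{r_{t,i}}{c_i}~.
\]
An online algorithm picks $c_t$ knowing only $c_0$ and $r_1,\dots,r_t$. \emph{Static MoE Serving} asks for a single configuration $c$ minimizing $\sum_t f_t(c)$. These are the models of~\cite{HLX}, where the variables are $x=c-\mathbf 1$.

\paragraph{Approximation and Competitive Ratios.}
We write $\ALG$ for the algorithm's cost and $\OPT$ for the minimum cost. An online algorithm is $\Gamma$-competitive if $\E[\ALG]\le\Gamma\cdot\OPT+C$ on every instance, where $C$ may depend only on $m$ and $k$. An offline algorithm is a $\Gamma$-approximation if $\ALG\le\Gamma\cdot\OPT$. Polynomial time means polynomial in $n$ and in the encoding length of the rational workloads.

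\section{Single-Expert Problem}
\label{sec:single}

Consider one expert in isolation. It holds GPUs $1,\dots,c$, and we call $c\ge1$ its \emph{level}. It receives two kinds of continuous input, \emph{load} and \emph{rent}, one at a time. A unit of load costs $1/c$, and a unit of rent costs $c-1$. Buying a GPU costs $1$, and releasing one is free. We want a controller that, up to an additive term, satisfies
\[
\tfrac37\,\big(\text{load cost}+\text{purchase cost}\big)+\text{rent cost}\ \le\ \text{total cost of any offline strategy}~.
\]

\subsection{Credit Controller}

Besides its level, the controller stores a credit $z_j\in[0,1]$ for each $j\ge2$. When started at level $c$, it has $z_j=1$ for $j\le c$ and $z_j=0$ for $j>c$.

\begin{algorithm}{Credit Controller}
\textbf{Per unit of load:}
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item If $c\le2$ and $z_2<1$, raise $z_2$ at rate $\frac16$.
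\item Otherwise, raise $z_{c+1}$ at rate $\frac1{2c+2}$.
\end{itemize}
As soon as $z_{c+1}$ reaches $1$, \emph{buy}: increase $c$ by one.

\medskip
\textbf{Per unit of rent:}
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item If $c=1$, do nothing.
\item If $c=2$, lower $z_2$ at rate $1$.
\item If $c=3$, lower $z_2$ at rate $1$ and $z_3$ at rate $\frac72$.
\item If $c\ge4$, lower $z_c$ at rate $2c-1$.
\end{itemize}
The controller is \emph{exhausted} if $c\ge2$ and $z_c=0$. An exhausted controller accepts no rent, and it may be told to \emph{release}: decrease $c$ by one.
\end{algorithm}

Purchases and releases do not change any credit. Except at the instant of a purchase, $z_j<1$ for all $j>c$, so at level $1$ load always raises $z_2$. We also have the invariant
\begin{equation}
\label{eq:invariant}
z_2=\tfrac57+\tfrac27z_3\qquad\text{whenever }c\ge3~.
\end{equation}
Indeed, $z_2=z_3=1$ if the controller starts at such a level, and also whenever it buys GPU $3$. While $c\ge3$, load changes neither credit and rent preserves the equation.

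To see where the rates come from, start at level $1$ and apply $L$ units of load. The best offline level minimizes $L/o+o-1$, and it moves from $j$ to $j+1$ at $L=j(j+1)$. The controller buys GPU $j$ at exactly this point, so it stays one GPU behind.

\subsection{Potential Function}

Let the positive integer $o$ denote the offline level. Define
\[
g_2(o)=\Big(4-\frac6o\Big)_+~,\qquad g_j(o)=\Big(2-\frac{2j}o\Big)_+\quad(j\ge3)~.
\]
These functions are nondecreasing. On positive integers, $g_2(o)=(2-\frac2o)_++(2-\frac4o)_+$, and hence
\begin{equation}
\label{eq:sum}
\sum_{j\ge2}g_j(o)=\sum_{j=1}^o\Big(2-\frac{2j}o\Big)=o-1~.
\end{equation}
Next, let
\[
b_2=1~,\qquad b_3=\frac27~,\qquad b_j=\frac{j-1}{2j-1}\quad(j\ge4)~.
\]
The number $b_j$ is the rent set aside when GPU $j$ is bought. The general formula would give $b_3=\frac25$, which is more than the load condition below permits. This is why level $3$ drains two credits at once. To account for it, we use a correction term built from
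\[
h(o)=\min\Big\{\frac57\,g_3(o),\ \frac{16}{35}\Big\}~,\qquad
\tau=\begin{cases}
0&\text{if }c=1~;\\
\min\{\frac75z_2,\ \frac72(1-z_2)\}&\text{if }c=2~;\\
1&\text{if }c\ge3~.
\end{cases}
\]
At level $2$, the factor $\tau$ vanishes at $z_2\in\{0,1\}$ and attains its maximum value $1$ at $z_2=\frac57$. The potential of a controller state is
\[
\Phi(o)=\sum_{j\ge2}\Big((1-z_j)\,g_j(o)+b_jz_j\Big)+\frac37\sum_{j>c}z_j-\tau\,(1-z_3)\,h(o)~.
\]
Only finitely many terms are nonzero. Between level changes, $\Phi(o)$ is a continuous, piecewise linear function of the amount of input. We write $\dot\Phi$ for its derivative.

\begin{lemma}
\label{lem:potential}
The following hold in every reachable state and for every positive integer $o$.
\begin{enumerate}[itemsep=0pt]
\item (Range) $\Phi(o)\ge0$ and $0\le\Phi(o+1)-\Phi(o)\le1$. A controller started at level $c$ initially has $\Phi(c)\le c-1$.
\item (Level Changes) A purchase decreases $\Phi(o)$ by $\frac37$, and a release leaves it unchanged.
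\item (Load) Under load, $\dot\Phi\le\frac1o-\frac3{7c}$.
\item (Rent) Under rent, $\dot\Phi\le o-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(Range)} Both $h$ and
\begin{equation}
\label{eq:gh}
g_3-h=\max\Big\{\frac27\,g_3,\ g_3-\frac{16}{35}\Big\}
\end{equation}
are nonnegative and nondecreasing. Since $\tau\in[0,1]$, the function $g_3-\tau h$ is nonnegative, and its increments lie between $0$ and those of $g_3$. The part of $\Phi$ that depends on $o$ is
\[
(1-z_3)(g_3-\tau h)+\sum_{j\ne3}(1-z_j)\,g_j~,
\]
and the remaining part is nonnegative. The first two claims now follow from \eqref{eq:sum}. In the initial state, $\tau(1-z_3)=0$ and $g_j(c)=0$ for $j>c$. Thus $\Phi(c)=\sum_{j=2}^cb_j\le c-1$.

\medskip\noindent
\emph{(Level Changes)} A purchase removes a credit equal to $1$ from $\sum_{j>c}z_j$, and a release adds a credit equal to $0$. It remains to check that $\tau(1-z_3)$ does not jump. In a move between levels $1$ and $2$ we have $z_2\in\{0,1\}$, so $\tau=0$ on both sides. In a move from $2$ to $3$ we have $z_3=1$. In a move from $3$ to $2$ we have $z_3=0$, so \eqref{eq:invariant} gives $z_2=\frac57$ and $\tau=1$ on both sides. All other moves keep $\tau=1$.

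\medskip\noindent
\emph{(Load)} We use $g_2(o)\ge4-\frac6o$ and $g_j(o)\ge2-\frac{2j}o$ for $j\ge3$. If $c=1$, then
\[
\dot\Phi=\frac16\Big(1+\frac37-g_2(o)\Big)\le\frac1o-\frac37~.
\]
If $c=2$ and $z_2<1$, then $\tau$ decreases at rate at most $\frac72\cdot\frac16$. Since $h\le\frac{16}{35}$,
\[
\dot\Phi\le\frac16\Big(1-g_2(o)+\frac72\cdot\frac{16}{35}\Big)\le\frac1o-\frac7{30}\le\frac1o-\frac3{14}~.
\]
In the remaining case, $c\ge2$ and only $z_{c+1}$ moves. The correction term is constant, because $\tau=0$ if $c=2$ and $z_3$ is fixed if $c\ge3$. Therefore
\[
\dot\Phi=\frac{b_{c+1}+\frac37-g_{c+1}(o)}{2c+2}\le\frac1o-\frac{\frac{11}7-b_{c+1}}{2c+2}~.
\]
The right side is at most $\frac1o-\frac3{7c}$ precisely when $b_{c+1}\le\frac57-\frac6{7c}$. This holds with equality for $c=2$ and $c=3$. For $c\ge4$, we have $b_{c+1}<\frac12\le\frac57-\frac6{7c}$.

\medskip\noindent
\emph{(Rent)} If $c=1$, then $\dot\Phi=0\le o-1$. If $c=2$, then $\tau$ decreases at rate at most $\frac75$. By $h\le\frac57g_3$ and \eqref{eq:sum},
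\[
\dot\Phi\le g_2(o)-1+\frac75\,h(o)\le g_2(o)+g_3(o)-1\le o-2~.
\]
If $c=3$, then \eqref{eq:gh} gives
\[
\dot\Phi=g_2(o)-1+\frac72\Big(g_3(o)-h(o)-\frac27\Big)=g_2(o)+\max\Big\{g_3(o),\ \frac72\,g_3(o)-\frac85\Big\}-2~.
\]
When the first term attains the maximum, \eqref{eq:sum} yields $\dot\Phi\le o-3$. Otherwise $g_3(o)>0$, so $o>3$ and
\[
o-3-\dot\Phi=o-\frac{52}5+\frac{27}o=\frac{(o-5)(5o-27)}{5o}\ge0~,
\]
because no integer lies strictly between $5$ and $\frac{27}5$. Finally, if $c\ge4$, then $\dot\Phi=(2c-1)g_c(o)-(c-1)$. For $o\le c$, this equals $1-c\le o-c$. For $o>c$,
\[
o-c-\dot\Phi=\frac{(o-2c)(o-2c+1)}o\ge0~,
\]
again because $o$ is an integer.
\end{proof}

\section{Dynamic Model}
\label{sec:dynamic}

We now combine $m$ controllers into an algorithm for the full problem.

\begin{theorem}
\label{thm:dynamic}
Dynamic MoE Serving admits:
\begin{enumerate}[itemsep=0pt]
\item A deterministic polynomial-time online algorithm with $\ALG\le\frac73\,\OPT+\frac{14}3k$; and
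\item A deterministic polynomial-time $2$-approximation.
\end{enumerate}
\end{theorem}

The first part follows from Lemmas~\ref{lem:time} and~\ref{lem:competitive}, and the second is Lemma~\ref{lem:offline}.

\subsection{Load-and-Rent Algorithm}

Start a controller for each expert $i$ at level $c_{0,i}$, and let $v$ be the vector of their current levels. We simulate each step in continuous time and play the best configuration encountered, a device from metrical task systems~\cite{BLS}. Steps with very large workloads are handled separately, only to bound the running time.

\begin{algorithm}{Load-and-Rent Algorithm}
In step $t$, compute the minimum $f_t^\star$ of $f_t$ over all configurations.

\medskip
\textbf{Heavy step} ($f_t^\star\ge3k$): Play a minimizer of $f_t$ and leave the controllers untouched.

\medskip
\textbf{Light step} ($f_t^\star<3k$): Set a clock to $s=0$, and repeat the following while $s<1$.
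\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=2pt]
\item Pick an expert $i$ maximizing $r_{t,i}/v_i$. Advance the clock, giving load to controller $i$ at rate $r_{t,i}/2$, until it buys or $s=1$.
\item If it bought, pause the clock. Charge rent to all controllers at rate $1$ until at least one is exhausted, which may be the case at once. Tell exactly one exhausted controller to release.
\end{enumerate}
Among the values of $v$ at the start of part (a) in this step, play one with the smallest $f_t$.
\end{algorithm}

While rent is charged, $\sum_iv_i=n+1$. Some controller then has level at least $2$, so part (b) terminates. Whenever the clock runs, $v$ is a configuration. The routine proof of the next lemma appears in Appendix~\ref{app:time}.

\begin{lemma}
\label{lem:time}
Each step makes $O(mk+k^2)$ purchases, and the algorithm runs in polynomial time.
\end{lemma}

\begin{lemma}
\label{lem:competitive}
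The Load-and-Rent Algorithm satisfies $\ALG\le\frac73\,\OPT+\frac{14}3k$.
\end{lemma}

\begin{proof}
\textbf{Cost of the Algorithm.}
For a light step $t$, let $P_t$ be the number of purchases and $v(s)$ the vector of levels at clock time $s$. Define
\[
A_t=\begin{cases}
\int_0^1f_t(v(s))\,ds+2P_t&\text{if $t$ is light;}\\
f_t^\star+4k&\text{if $t$ is heavy.}
\end{cases}
\]
In both cases, $f_t(c_t)$ is at most the first term. To bound the reconfiguration cost, consider the walk from $c_0$ that follows the configurations $v$ during light steps, and goes from $v$ to $c_t$ and back during each heavy step. A purchase and its release add at most $2$ to its $\ell_1$ length, and a heavy step adds at most $4k$. The walk visits $c_1,\dots,c_T$ in order. By the triangle inequality, $\ALG\le\sum_tA_t$.

\paragraph{Change of Potential.}
Let $o_0=c_0,o_1,\dots,o_T$ be an optimal schedule. Let $\Phi_i$ be the potential of controller $i$, and put $\Psi=2\sum_i\Phi_i(o_i)$, where $o$ is the current offline configuration. Write $\Psi_t$ for its value after step $t$. We claim that
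\begin{equation}
\label{eq:step}
\tfrac37A_t+\Psi_t-\Psi_{t-1}\le f_t(o_t)+\|o_t-o_{t-1}\|_1~.
\end{equation}
First move $o$ from $o_{t-1}$ to $o_t$. By the Range property in Lemma~\ref{lem:potential}, $\Psi$ increases by at most $2\sum_i(o_{t,i}-o_{t-1,i})_+=\|o_t-o_{t-1}\|_1$. In a heavy step nothing else changes, and $4k\le\frac43f_t^\star$ gives $\frac37A_t\le f_t^\star\le f_t(o_t)$.

In a light step, we apply the other three properties. While the clock runs and expert $i$ receives load, we have $f_t(v)=r_{t,i}/v_i$, so
\[
\frac{d\Psi}{ds}\le r_{t,i}\Big(\frac1{o_{t,i}}-\frac3{7v_i}\Big)\le f_t(o_t)-\frac37f_t(v)~.
\]
Each purchase lowers $\Psi$ by $\frac37\cdot2$, and releases do not change it. While rent is charged, $\Psi$ changes at rate at most
\[
2\sum_{i\in[m]}(o_{t,i}-v_i)=2\big(n-(n+1)\big)<0~.
\]
Adding these contributions proves \eqref{eq:step}.

\paragraph{Summing over Steps.}
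The Range property gives $\Psi_T\ge0$ and $\Psi_0\le2\sum_i(c_{0,i}-1)=2k$. Summing \eqref{eq:step} over $t$ yields $\frac37\ALG\le\OPT+2k$.
\end{proof}

\begin{remark}[Other Norms and Unequal Experts]
\label{rem:general}
Suppose that $f_t(c)$ is any monotone norm of $(r_{t,i}/c_i)_{i\in[m]}$, and that reconfiguration costs $\sum_iw_i|c_{t,i}-c_{t-1,i}|$ with $w_i>0$. The ratio $\frac73$ still holds, with additive term $O(k\max_iw_i)$; we make no claim about running time here.

Treat every step as light. In part (a), use norm duality to pick $y\ge0$ such that $\sum_iy_ir_{t,i}/c_i\le f_t(c)$ for all $c$, with equality at $c=v$. Give load to every controller $i$ at rate $y_ir_{t,i}/(2w_i)$ until one or more of them buy. In part (b), charge controller $i$ rent at rate $1/w_i$, releasing one GPU at a time until $\sum_iv_i=n$. The proof above then applies to $\Psi=2\sum_iw_i\Phi_i(o_i)$, with movement measured by $2\sum_iw_i(c_{t,i}-c_{t-1,i})_+$. This measure obeys the triangle inequality, and its total over any schedule is within $k\max_iw_i$ of the reconfiguration cost.
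\end{remark}

\subsection{Offline Rounding}

Offline, we can round a fractional schedule without increasing its movement. We round down, as in the static algorithm of~\cite{HLX}, and place the leftover GPUs by a minimum-cost flow.

\begin{lemma}
\label{lem:offline}
A schedule of cost at most $2\,\OPT$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $j\in[k]$, let $\ell_j$ be the affine function that agrees with $1/x$ at $x=j$ and $x=j+1$. Solve the following linear program over real variables $\lambda_t$ and $c_{t,i}$:
\begin{align*}
\text{minimize}\quad&\textstyle\sum_{t\in[T]}\big(\lambda_t+\|c_t-c_{t-1}\|_1\big)\\
\text{subject to}\quad&\lambda_t\ge r_{t,i}\,\ell_j(c_{t,i})&&\forall t\in[T],\ i\in[m],\ j\in[k]\\
&c_t\ge\mathbf 1~,\quad\textstyle\sum_ic_{t,i}=n&&\forall t\in[T]
\end{align*}
By convexity, $\ell_j(x)\le1/x$ at every positive integer $x$, so the optimal value is at most $\OPT$. For real $x\in[1,k+1]$ and $j=\min\{\lfloor x\rfloor,k\}$, we have $\ell_j(x)\ge\frac1{j+1}\ge\frac1{2\lfloor x\rfloor}$. Hence any configuration $\bar c_t\ge\lfloor c_t\rfloor$ has $f_t(\bar c_t)\le2\lambda_t$.

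Build a network with a node $(t,i)$ for each step and expert, a hub for each step, and a sink. Node $(1,i)$ has supply $c_{0,i}$. Join $(t,i)$ to hub $t$ by arcs of cost $1$ in both directions. Add an arc of cost $0$ and lower bound $\lfloor c_{t,i}\rfloor$ from $(t,i)$ to $(t+1,i)$, or to the sink if $t=T$. The fractional schedule gives a feasible flow of cost $\sum_t\|c_t-c_{t-1}\|_1$. The supplies and bounds are integers, so we can compute an integral flow of no greater cost. Its values on the zero-cost arcs form configurations $\bar c_t\ge\lfloor c_t\rfloor$ whose reconfiguration cost is at most the cost of the flow.
\end{proof}

\section{Hardness for Online Algorithms}

The bounds in this section hold for every initial configuration and regardless of running time.

\subsection{Deterministic Algorithms}

\begin{theorem}
\label{thm:lower}
If $m>k$, no deterministic online algorithm is $\Gamma$-competitive for $\Gamma<\frac73-\frac2{k+2}$.
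\end{theorem}

As in the classical bounds for task systems and servers~\cite{BLS,MMS}, we compare the algorithm with an average of several offline schedules.

\begin{proof}
\textbf{Instance.}
Let $N=k+1$ and fix $\varepsilon\in(0,1)$. Every configuration leaves some expert in $[N]$ with a single GPU. The requests come in \emph{runs}. To start a run, pick such an expert $i$ in the algorithm's current configuration. Issue workload $\varepsilon$ for $i$, and $0$ for the others, until the algorithm plays a configuration with $c_i\ge2$. That step completes the run.

Stop after $T$ steps, and let $P$ be the number of completed runs. A step that completes a run has reconfiguration cost at least $2$, and every other step has latency $\varepsilon$. Thus
\[
\ALG\ge\varepsilon T+(2-\varepsilon)P~.
\]

\paragraph{Two Offline Schedules.}
Put $\mu=1+\frac1N$. The first schedule omits a uniformly random expert of $[N]$ and gives two GPUs to each of the other $k$. Its expected latency per step is $\varepsilon\big(\frac12(1-\frac1N)+\frac1N\big)=\frac{\mu\varepsilon}2$. Including the initial move,
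\begin{equation}
\label{eq:first}
\OPT\le\tfrac\mu2\,\varepsilon T+2k~.
\end{equation}
The second schedule omits a uniformly random pair of experts of $[N]$ and gives two GPUs to each of the other $k-1$. The last spare GPU is always on the requested expert. That expert has two GPUs with probability $\frac2N$ and three otherwise, so the expected latency per step is $\frac{\mu\varepsilon}3$. After the initial move, the last GPU moves at most $P$ times. Hence
\begin{equation}
\label{eq:second}
\OPT\le\tfrac\mu3\,\varepsilon T+2P+2k~.
\end{equation}

\paragraph{Averaging.}
Let $\beta=1-\frac\varepsilon2$ and $\alpha=\frac2\mu-\frac{2\beta}3>0$. Adding $\alpha$ times \eqref{eq:first} and $\beta$ times \eqref{eq:second} gives
\[
(\alpha+\beta)(\OPT-2k)\le\varepsilon T+(2-\varepsilon)P\le\ALG~,\qquad\text{where}\quad\alpha+\beta=\frac73-\frac2{k+2}-\frac\varepsilon6~.
\]
Since $\OPT\ge\varepsilon T/(k+1)$ grows without bound, the competitive ratio is at least $\alpha+\beta$. Letting $\varepsilon\to0$ proves the theorem.
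\end{proof}

Both comparison schedules can be played online by the adversary. Taking expectations in the same proof therefore gives the same bound for randomized algorithms against an adaptive online adversary, in the sense of~\cite{BBKTW}.

\subsection{Randomized Algorithms}

An oblivious adversary cannot see which expert has a single GPU. It can still request almost all experts at once, while gradually narrowing down the ones it leaves out, in the spirit of the paging lower bound of~\cite{Fiat}.

\begin{theorem}
\label{thm:random}
Let $d\ge2$ be an integer, $m=d^d$, and $k=m-1$. No randomized online algorithm is $\Gamma$-competitive for $\Gamma<2-\frac6{d+2}$.
\end{theorem}

\begin{proof}
Identify the experts with the leaves of a complete $d$-ary tree of depth $d$. The instance consists of $R$ independent phases of $d$ steps each. In a phase, choose a uniformly random leaf $u$, and let $H_j$ be the set of leaves below its ancestor at depth $j$. The $j$-th step has workload $0$ on $H_j$ and workload $2$ elsewhere.

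An offline schedule gives two GPUs to every expert except $u$ throughout the phase. It pays $1$ per step and at most $2$ between phases. Thus $\OPT\le R(d+2)+2k$.

Now condition on everything before the $j$-th step of a phase, including the algorithm's random choices. Some expert $i$ has a single GPU at this point. The set $H_j$ is uniform among $d$ disjoint sets, so $i\notin H_j$ with probability at least $1-\frac1d$. In that event the algorithm pays at least $2$, either to reconfigure or as latency. Therefore $\E[\ALG]\ge2R(d-1)$. Letting $R\to\infty$ shows that $\Gamma\ge\frac{2(d-1)}{d+2}=2-\frac6{d+2}$.
\end{proof}

\section{Hardness of Approximation}

We show that the factor $2$ is optimal both in Lemma~\ref{lem:offline} and in the static algorithm of~\cite{HLX}. The \emph{density} of a subgraph on $\kappa$ vertices is its number of edges divided by $\binom\kappa2$. The \emph{Almost-Exponential Time Hypothesis} (Almost-ETH) states that 3SAT on $\nu$ variables has no $O(2^{\nu^{1-\gamma}})$-time algorithm for any constant $\gamma>0$.\footnote{The hardness result in~\cite{HLX} assumes ETH. The revised arXiv version of~\cite{Manurangsi} reports that ETH has been refuted, and proves its main theorem under the weaker Almost-ETH. We rely on that version.}

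\begin{lemma}[Manurangsi~\cite{Manurangsi}]
\label{lem:dks}
Assume Almost-ETH, and fix $\delta>0$. Given a graph $G$ on $N$ vertices and an integer $\kappa\le N$, no polynomial-time algorithm can tell apart these cases:
\begin{enumerate}[itemsep=0pt]
\item \textbf{Clique:} $G$ has a clique on $\kappa$ vertices.
\item \textbf{Sparse:} All subgraphs of $G$ on $\kappa$ vertices have density at most $\delta$.
\end{enumerate}
\end{lemma}

The cited theorem allows $\delta=2^{-(\log N)^{1-\xi}}$ for any constant $\xi\in(0,1)$, but we need only constant $\delta$. Our reduction itself is unconditional.

\begin{theorem}
\label{thm:hardness}
Under Almost-ETH, for every constant $\varepsilon>0$, neither Static nor Dynamic MoE Serving has a deterministic polynomial-time $(2-\varepsilon)$-approximation.
\end{theorem}

\begin{proof}
Fix a rational $\eta\in(0,1)$ with $\frac{2(1-\eta)}{1+2\eta}>2-\varepsilon$, and take an instance of Lemma~\ref{lem:dks} with $\delta=\eta^4/8$. We may assume that $\kappa\ge2$ and that $G$ has more than $\binom\kappa2$ edges, since otherwise it is easy to test for a $\kappa$-clique.

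\paragraph{Instance.}
The experts are the $m$ edges of $G$, and $k=m-\binom\kappa2$. Choose a prime $q\ge N/\eta$ with $q=O(N/\eta)$, and identify the vertices with distinct residues modulo $q$. Let $\ell=\lfloor\eta q/\kappa\rfloor\ge1$ and $p=\ell/q$, so that $\frac\eta{2\kappa}\le p\le\frac\eta\kappa$. For each pair of residues $(a,b)$, define
\[
X_{a,b}=\big\{u\in V(G):(au+b)\bmod q<\ell\big\}~.
\]
For uniformly random $(a,b)$, the events $u\in X_{a,b}$ are pairwise independent and have probability $p$. Request $(a,b)$ puts workload $2/q^2$ on every edge with an endpoint in $X_{a,b}$, and $0$ on the other edges. A \emph{round} consists of all $q^2$ requests.

\paragraph{Clique Case.}
Give two GPUs to each edge outside the clique. A request has latency at most $1/q^2$ unless $X_{a,b}$ meets the clique, in which case it has latency at most $2/q^2$. The latter happens for at most a $p\kappa\le\eta$ fraction of the requests. A round therefore costs at most $1+\eta$.

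\paragraph{Sparse Case.}
Any configuration leaves at least $m-k=\binom\kappa2$ edges with a single GPU. Let $W$ be the set of their endpoints, so $|W|\ge\kappa$. We bound $|W|$ by a folklore averaging argument (see, e.g., \cite{MRS}). A random $\kappa$-subset of $W$ has expected density at least $\binom\kappa2/\binom{|W|}2$, and this is at most $\delta$. Hence $|W|\ge\kappa/\sqrt{2\delta}=2\kappa/\eta^2$. By Chebyshev's inequality,
\[
\Pr\big[X_{a,b}\cap W=\emptyset\big]\le\frac1{p|W|}\le\eta~.
\]
Every request with $X_{a,b}\cap W\neq\emptyset$ has latency $2/q^2$. Under any fixed configuration, a round therefore costs at least $2(1-\eta)$.

\paragraph{Gap.}
For the static problem, a single round gives the gap $1+\eta$ versus $2(1-\eta)$. For the dynamic problem, use $R=\lceil2k/\eta\rceil$ rounds and any initial configuration. In the Clique case, $\OPT\le2k+R(1+\eta)\le R(1+2\eta)$. In the Sparse case, each round either contains a reconfiguration, which costs at least $2$, or is served by a fixed configuration. Thus $\OPT\ge2R(1-\eta)$. Both instances have polynomial size, and by the choice of $\eta$ a $(2-\varepsilon)$-approximation would distinguish the two cases.
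\end{proof}

\appendix

\section{Deferred Proof from Section~\ref{sec:dynamic}}
\label{app:time}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
\emph{(Minimizing $f_t$)} Start with one GPU per expert, and add the $k$ spare GPUs one at a time to an expert with the largest current ratio $r_{t,i}/c_i$. Suppose the result $c$ had $f_t(c)>f_t^\star$, and let $c^\star$ be a minimizer. Every GPU was added to an expert whose ratio exceeded $f_t^\star$ at that moment, so $c\le c^\star$ coordinatewise. The two vectors have the same sum, so $c=c^\star$, a contradiction.

\medskip\noindent
\emph{(Number of Purchases)} In a light step, $\max_ir_{t,i}\le(k+1)f_t^\star<3k(k+1)$. The total load is therefore less than $\frac32k(k+1)$. Levels never exceed $k+2$, so at most $m(k+1)$ purchases are the first in this step of a given GPU $j$ by a given controller. Before any repeated purchase, that GPU is released and $z_j$ climbs from $0$ to $1$ within the step. This takes at least $6$ units of load, and load raises only one credit at a time. Hence there are at most $m(k+1)+\frac14k(k+1)$ purchases.

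\medskip\noindent
\emph{(Arithmetic)} Each iteration of the loop consists of at most three intervals with constant rates: two under load and one under rent. Their lengths are found by solving linear equations. Store the clock and the $O(mk)$ relevant credits, all of which lie in $[0,1]$, over a common denominator. Processing an interval multiplies this denominator by an integer of $O(B+\log n)$ bits, where $B$ bounds the encoding length of a workload entry. There are polynomially many intervals in total, so all numbers have polynomial length.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AQ} S.~Albers and J.~Quedenfeld. Optimal algorithms for right-sizing data centers. In \emph{SPAA}, 2018.

\bibitem{BBN} N.~Bansal, N.~Buchbinder, and J.~Naor. Towards the randomized $k$-server conjecture: A primal-dual approach. In \emph{SODA}, 2010.

\bibitem{BC} N.~Bansal and C.~Coester. Online metric allocation. arXiv:2111.15169, 2021.

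\bibitem{BBKTW} S.~Ben-David, A.~Borodin, R.~Karp, G.~Tardos, and A.~Wigderson. On the power of randomization in on-line algorithms. \emph{Algorithmica}, 11, 1994.

\bibitem{BBLS} S.~Bhattacharya, N.~Buchbinder, R.~Levin, and T.~Saranurak. Chasing positive bodies. In \emph{FOCS}, 2023. arXiv:2304.01889.

\bibitem{BLS} A.~Borodin, N.~Linial, and M.~Saks. An optimal on-line algorithm for metrical task system. \emph{Journal of the ACM}, 39, 1992.

\bibitem{DAmbrosio} I.~D'Ambrosio. A deterministic constant-competitive algorithm for dynamic Mixture-of-Experts serving. arXiv:2608.16947, 2026.

\bibitem{DeepSeek} DeepSeek-AI. DeepSeek-V3 technical report. arXiv:2412.19437, 2024.

\bibitem{Fiat} A.~Fiat, R.~Karp, M.~Luby, L.~McGeoch, D.~Sleator, and N.~Young. Competitive paging algorithms. \emph{Journal of Algorithms}, 12, 1991.

\bibitem{HLX} Z.~Huang, Q.~Lou, and T.~Xiao. Mixture-of-Experts serving. arXiv:2607.17880, 2026.

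\bibitem{KMRS} A.~Karlin, M.~Manasse, L.~Rudolph, and D.~Sleator. Competitive snoopy caching. \emph{Algorithmica}, 3, 1988.

\bibitem{LWAT} M.~Lin, A.~Wierman, L.~Andrew, and E.~Thereska. Dynamic right-sizing for power-proportional data centers. \emph{IEEE/ACM Transactions on Networking}, 21, 2013.

\bibitem{MMS} M.~Manasse, L.~McGeoch, and D.~Sleator. Competitive algorithms for server problems. \emph{Journal of Algorithms}, 11, 1990.

\bibitem{Manurangsi} P.~Manurangsi. Almost-polynomial ratio Almost-ETH-hardness of approximating Densest $k$-Subgraph. arXiv:1611.05991, revised version. An earlier version, assuming ETH, appeared in \emph{STOC}, 2017.

\bibitem{MRS} P.~Manurangsi, A.~Rubinstein, and T.~Schramm. The strongish planted clique hypothesis and its consequences. arXiv:2011.05555, 2020.

\bibitem{Shazeer} N.~Shazeer et al. Outrageously large neural networks: The sparsely-gated mixture-of-experts layer. In \emph{ICLR}, 2017.

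\bibitem{ST} D.~Sleator and R.~Tarjan. Amortized efficiency of list update and paging rules. \emph{Communications of the ACM}, 28, 1985.

\bibitem{Vergeres} Vergeres, 2026. Result cited as reported in~\cite{DAmbrosio}.

\bibitem{Young} N.~Young. On-line file caching. \emph{Algorithmica}, 33, 2002. arXiv:cs/0205033.

\end{thebibliography}

\end{document}
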